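\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathrsfs,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Div}{Div}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\LL}{\mathsf L}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{A Higman-Type Theorem for Factorizations and Some Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use group actions on posets to determine how complicated factorization can be in a finitely presented monoid. The main result, modelled on Higman's embedding theorem, characterizes the lattices that occur as the lattice of left divisors of an element in a finitely presented, cancellative, atomic monoid. As applications, we prove that a family of non-empty sets of integers $\ge 2$ consists of length sets of a single finitely presented atomic monoid if and only if its members are computably enumerable, have uniformly bounded gaps, and with finitely many exceptions avoid $2$; that the heights of elements in finitely presented monoids with the ascending chain condition on principal ideals are exactly the computable ordinals; and that the finite elasticities of finitely presented atomic monoids are exactly the reals $\ge 1$ that can be computably approximated from below. In each case, the monoid can be chosen acyclic and embeddable in a group. We also give negative answers to four questions of Tringali on chain conditions.
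\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $H$ be a monoid (our terminology is fixed in Sect.~\ref{sec:2}). Factorization theory starts from two questions: whether a non-unit of $H$ can be written as a product of atoms, and how the number of atoms in such a product can vary. If $H$ is commutative, cancellative, and finitely generated (hence finitely presented), then both have classical answers:
\begin{enumerate}[label=\textup{(\textsc{c}\arabic*)}]
\item\label{C1} Length sets are periodic, with finitely many possible periods, apart from an initial and a final piece of bounded size. This is the Structure Theorem for Sets of Lengths \cite[Theorem 4.4.11]{GHK}.
\item\label{C2} Every element has finite height with respect to divisibility. In particular, $H$ satisfies the ascending chain condition on principal ideals (ACCP) and is atomic \cite[Sect.~2.7]{GHK}.
\item\label{C3} The elasticity of $H$ is a rational number \cite{AACS}.
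\end{enumerate}

There has been a sustained effort to learn what survives without commutativity. Geroldinger and Schwab \cite{GS} studied length sets in finitely presented monoids; see also the survey \cite{Ge}. Tringali \cite{Tr22} proved an abstract existence theorem for factorizations and introduced acyclic monoids as a non-commutative setting in which atoms behave as expected. He showed that a monoid is acyclic and satisfies the ACCP exactly when it is unit-cancellative and satisfies the corresponding conditions on principal right ideals (ACCPR) and principal left ideals (ACCPL). This work was continued in \cite{CT23, CT24, Tr23}. Finitely presented, cancellative, atomic monoids without the ACCP appear in \cite[Example 4.8]{Tr22} and \cite{BBNS}, but they are not acyclic. The following questions were left open in \cite[Sect.~5]{Tr22}:
\begin{enumerate}[label=\textup{(\textsc{q}\arabic*)}]
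\item\label{Q1} Do the ACCPR and the ACCPL together imply the ACCP?
\item\label{Q2} Must a unit-cancellative monoid with the ACCP be acyclic?
\item\label{Q3} Does the ACCP hold in every finitely generated acyclic monoid?
\item\label{Q4} Does it hold, at least, in every finitely presented acyclic monoid?
\end{enumerate}
Behind the last two lies a broader problem: \emph{what does a finite presentation imply about the arithmetic of a monoid?} To our knowledge, only sufficient conditions and individual examples are available. Our aim is to find the exact non-commutative counterparts of \ref{C1}--\ref{C3}.

We proceed as follows. First, we introduce \emph{effective atlases} (Definition \ref{def:atlas}). Roughly, a lattice has one if its saturated chains are related by finitely many kinds of moves, and an algorithm can list the places where the moves apply. We then prove that a bounded lattice is the lattice of left divisors of an element in a finitely presented, cancellative, atomic monoid if and only if it has an effective atlas (Theorems \ref{thm:main} and \ref{thm:iff}). The construction gives control over all elements of the monoid, and this leads to the following applications, where ``c.e.'' stands for ``computably enumerable'':
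\begin{enumerate}[label=\textup{(\textsc{a}\arabic*)}]
\item\label{A1} A family of non-empty subsets of $\NN_{\ge 2}$ consists of length sets of one finitely presented atomic monoid if and only if its members are c.e., their gaps are uniformly bounded, and only finitely many of them contain $2$ (Theorem \ref{thm:lengths}).
\item\label{A2} The heights of elements in finitely presented monoids with the ACCP are exactly the computable ordinals. Moreover, there is a finitely presented monoid in which the ACCP, as a property of an element, is $\Pi^1_1$-complete (Theorem \ref{thm:heights}).
\item\label{A3} The elasticities of finitely presented atomic monoids are exactly $\infty$ and the left-c.e.\ reals $\ge 1$ (Theorem \ref{thm:elasticity}). Thus $\sqrt 2$, $\pi$, and some non-computable numbers all occur.
\item The answer to each of \ref{Q1}--\ref{Q4} is negative (Corollary \ref{cor:Q} and Examples \ref{ex:reduced}--\ref{ex:affine}).
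\end{enumerate}
The monoids constructed for \ref{A1}--\ref{A3} are acyclic and embed in groups.

We rely on the interval monoids of Dehornoy and Wehrung \cite{DW}, the standard globalization of a partial group action \cite{KL}, Bass--Serre theory \cite{Se}, and Higman's embedding theorem \cite{Hi}. Item \ref{A1} may be compared with Kainrath's realization theorem for Krull monoids with infinite class group \cite{Ka}, while the form of \ref{A3} was suggested by Hochman and Meyerovitch's description of the entropies of multidimensional shifts of finite type \cite{HM}.

\section{Preliminaries}\label{sec:2}

Here we fix our conventions and state the results that will be quoted later.

\subsection{Generalities}\label{sec:2.1}
We write $\NN$ for the set of non-negative integers. A \evid{gap} of a set $L \subseteq \NN$ is the difference of two consecutive elements of $L$. Graphs have \evid{nodes} and \evid{links}; the word ``edge'' is reserved for posets.

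A set is \evid{c.e.} if an algorithm lists its elements. A real is \evid{left-c.e.} if it is the supremum of a computable sequence of rationals. An ordinal is \evid{computable} if it is the order type of a computable well-order. A \evid{sequence tree} is a non-empty set $A$ of finite sequences over $\NN$ that is closed under taking prefixes. If $A$ has no infinite branch, it is \evid{well-founded}; the \evid{rank} of a node is then the least ordinal exceeding the ranks of its children, and the rank of $A$ is that of its root. We need three standard facts \cite{Ro, Sa}:
\begin{enumerate}[label=\textup{(\textsc{t}\arabic*)}]
\item\label{T1} For every computable ordinal $\alpha$, there is a decidable well-founded sequence tree of rank $\ge \alpha$.
\item\label{T2} In a well-founded arithmetical relation on $\NN$, every element has computable ordinal rank.
\item\label{T3} There are uniformly decidable sequence trees $A_0, A_1, \ldots$ such that the set of all $n$ for which $A_n$ is well-founded is $\Pi^1_1$-complete.
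\end{enumerate}

\subsection{Monoids}\label{sec:2.2}
Let $H$ be a monoid. An \evid{atom} is a non-unit that is not a product of two non-units, and $H$ is \evid{atomic} if every non-unit is a product of atoms. In that case, the \evid{length set} $\LL(x)$ of a non-unit $x$ is the set of all $k$ such that $x$ is a product of $k$ atoms. We call $H$ a \evid{BF-monoid} if it is atomic and all length sets are finite. The \evid{elasticity} $\rho(H)$ is the supremum of the ratios $k/\ell$ with $k$ and $\ell$ in a common length set; it is $1$ if $H$ is a group.

An element $y$ \evid{divides} $x$ if $x \in HyH$, and does so \evid{properly} if in addition $x$ does not divide $y$. We say that $x$ \evid{satisfies the ACCP} if there is no infinite sequence starting at $x$ in which each term is properly divided by the next one; $H$ satisfies the ACCP if all its elements do. The \evid{height} of $x$ is then the ordinal
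\[
\hgt(x) := \sup\{\hgt(y)+1 \colon y \text{ properly divides } x\}.
\]
When finite, this is the height considered in \cite[Sect.~3]{Tr22}.

We call $H$ \evid{unit-cancellative} if each of $xy = x$ and $yx = x$ forces $y$ to be a unit, and \evid{acyclic} if $uxv = x$ forces both $u$ and $v$ to be units. In an atomic or acyclic monoid, a product is a unit only if all of its factors are \cite[Remark 3.7 and Proposition 4.3]{Tr22}. Hence, if $H$ is acyclic and $u$ or $v$ is a non-unit, then $y$ properly divides $uyv$.

\begin{theorem}[{\cite[Corollary 4.6]{Tr22}}]\label{thm:Tr}
A monoid is unit-cancellative with the ACCPR and the ACCPL if and only if it is acyclic with the ACCP.
\end{theorem}

The \evid{divisor poset} of $x \in H$ is the set $\Div(x) := \{dH \colon x \in dH\}$, ordered by reverse inclusion. If $H$ is cancellative and no divisor poset has an infinite chain, then $H$ satisfies the ACCPR and the ACCPL. The first claim is clear. For the second, if $Hx \subsetneq Hx_1 \subsetneq Hx_2 \subsetneq \cdots$ and $x = d_nx_n$, then $d_1H \supsetneq d_2H \supsetneq \cdots$.

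\subsection{Presentations}\label{sec:2.3}
Finite presentability does not depend on the choice of a finite generating set, and a finitely presented group is finitely presented as a monoid. Equality of words in a finitely presented monoid is a c.e.\ relation.

\begin{lemma}\label{lem:adapted}
A finitely presented atomic monoid has a finite presentation in which every generator is a unit or an atom. If $\|\mathfrak w\|$ denotes the number of letters of a word $\mathfrak w$ that are atoms, then $\mathfrak w$ represents a unit if and only if $\|\mathfrak w\| = 0$, and an atom if and only if $\|\mathfrak w\| = 1$. For every non-unit $x$,
\[
\LL(x) = \{\|\mathfrak w\| \colon \mathfrak w \text{ represents } x\}.
\]
\end{lemma}

\begin{proof}
Replace each non-unit generator with the atoms in one of its factorizations. The remaining claims hold because a product with a non-unit factor is a non-unit, and multiplying an atom by units gives an atom.
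\end{proof}

From group theory, we use the next two results.

\begin{theorem}[{\cite{Hi}}]\label{thm:Higman}
A group with finitely many generators and a c.e.\ set of defining relations embeds in a finitely presented group.
\end{theorem}

\begin{theorem}[{\cite[Sect.~I.4.4]{Se}}]\label{thm:BS}
Let $V_0, \ldots, V_m$ be groups and, for $1 \le j \le m$, let $K_j$ be a subgroup of $V_0$ with an embedding into $V_j$. Let $\Gamma$ be obtained from $V_0 \ast \cdots \ast V_m$ by identifying each $K_j$ with its image. Then every $V_j$ embeds in $\Gamma$. Moreover, the graph with nodes $\bigsqcup_{j \ge 0} \Gamma/V_j$ and links $\bigsqcup_{j \ge 1} \Gamma/K_j$, where $gK_j$ joins $gV_0$ to $gV_j$, is a tree.
\end{theorem}

\section{Posets and their Interplay with Monoids}\label{sec:3}

In a cancellative monoid, factorizations of $x$ into atoms give saturated chains in $\Div(x)$. Our strategy is to prescribe a poset, enlarge it until it has enough symmetries, and turn the symmetries into the units of a monoid. We begin with some vocabulary.

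\begin{definition}
Let $X$ be a poset. An \evid{interval} is a set $[x,y] := \{z \colon x \le z \le y\}$ with $x \le y$. An \evid{edge} is a two-element interval $[x,y]$, in which case we write $x \lessdot y$. A \evid{path} of length $n \ge 0$ is a sequence $x_0 \lessdot \cdots \lessdot x_n$, and $\LL_X(x,y)$ is the set of lengths of paths from $x$ to $y$.

A \evid{cell} is a pair of paths with the same endpoints $x < y$, and its \evid{span} is $[x,y]$. To \evid{apply} a cell to a path is to replace a subpath equal to one member of the pair with the other member. A set $C$ of cells \evid{presents} $X$ if, whenever $x \le y$, there is a path from $x$ to $y$, and any two such paths are related by finitely many applications of cells from $C$.
\end{definition}

Suppose that $C$ presents $X$. For $x \le y$, put $\langle x,y\rangle := x^{-1}y$ in the free group on $X$. These elements generate the \evid{interval monoid} $\Upsilon(X)$ of \cite{DW}. By the normal form in a free group, every $m \in \Upsilon(X)$ is uniquely a product
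\begin{equation}\label{eq:blocks}
m = \langle x_1,y_1\rangle \cdots \langle x_k,y_k\rangle, \qquad \text{with } x_i < y_i \text{ and } y_i \ne x_{i+1},
\end{equation}
whose factors we call the \evid{blocks} of $m$. We identify an edge $[x,y]$ with $\langle x,y\rangle$. Cutting a word in the edges into maximal paths, we see that it represents $m$ if and only if it is a concatenation of $k$ paths, the $i$-th of which goes from $x_i$ to $y_i$. Hence $\Upsilon(X)$ has no non-trivial units, its atoms are the edges, and it has a presentation with the edges as generators and the cells in $C$ as relations.

If a group $U$ acts on $X$ by order automorphisms, we can form the monoid $\Upsilon(X) \rtimes U$. Its elements are uniquely of the form $mg$ with $m \in \Upsilon(X)$ and $g \in U$, and $g\langle x,y\rangle = \langle gx,gy\rangle g$.

\begin{proposition}\label{prop:monoid}
In this situation, the following hold for $H := \Upsilon(X) \rtimes U$:
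\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ is atomic, embeds in a group, and has $U$ as its group of units.
\item If $m \ne 1$ is as in \eqref{eq:blocks} and $g \in U$, then $\LL(mg) = \LL_X(x_1,y_1) + \cdots + \LL_X(x_k,y_k)$, and $\Div(mg)$ is obtained by stacking the intervals $[x_i,y_i]$, the top of each being the bottom of the next.
\item $H$ is finitely presented, provided that $U$ is finitely presented, the edges fall into finitely many orbits and have finitely generated stabilizers, and $X$ is presented by the translates of finitely many cells.
\end{enumerate}
\end{proposition}

\begin{proof}
$H$ is contained in the semidirect product of the free group on $X$ by $U$. In any product of elements of $H$, the factors from $U$ can be moved to the right. So the rest of (i) and (ii) follows from the above description of the words representing $m$.

For (iii), let $e_1, \ldots, e_r$ represent the orbits of edges. Let $H'$ be defined by a finite monoid presentation of $U$, new generators $a_1, \ldots, a_r$, and two finite sets of further relations. The first says that $a_j$ commutes with the generators of the stabilizer of $e_j$. It follows that $a_e := ga_jg^{-1}$ depends only on the edge $e = ge_j$, and that $ga_eg^{-1} = a_{ge}$ for all $g$ and $e$. The second set says that, for each of the finitely many given cells, the products of the $a_e$ along its two paths agree. By conjugation, the same holds for all translates. Thus $e \mapsto a_e$ and the natural map $U \to H'$ define a homomorphism $H \to H'$, which is inverse to the evident homomorphism $H' \to H$.
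\end{proof}

To produce such actions, we glue posets along intervals. Let $\mathcal T$ be a forest. For each node $t$, let $P_t$ be a disjoint union of lattices (elements of different lattices being incomparable), presented by a set $C_t$ of cells. For each link $tt'$, fix an order isomorphism between an interval of $P_t$ and an interval of $P_{t'}$. Let $X$ be the set obtained from $\bigsqcup_t P_t$ by making these identifications.

Since $\mathcal T$ has no cycles, each $P_t$ injects into $X$. We call the sets $P_t$ the \evid{pieces} of $X$, and the identified intervals its \evid{seams}. A point common to $P_s$ and $P_t$ lies in every seam along the geodesic from $s$ to $t$. We endow $X$ with the transitive closure of the union of the orders of the pieces.

\begin{lemma}\label{lem:glue}
The following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is a poset, each piece is a convex subposet, and the edges of $X$ are those of the pieces.
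\item Let $x \le y$, with $x \in P_s$ and $y \in P_t$. Let $s = t_0, \ldots, t_k = t$ be the geodesic in $\mathcal T$, and $I_1, \ldots, I_k$ its seams. Then every path from $x$ to $y$ is a concatenation $\pi_0 \cdots \pi_k$, where $\pi_j$ is a path in $P_{t_j}$ that, for $j \ge 1$, starts in $I_j$. In particular, $[x,y]$ is covered by finitely many intervals of pieces.
\item $X$ is presented by $\bigcup_t C_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_0, \ldots, x_n$ be points such that each step $x_{i-1} \le x_i$ holds in a specified piece, and suppose $x_0, x_n \in P_t$. We claim that all the steps hold in $P_t$. Take a finite subtree of $\mathcal T$ containing $t$ and the specified nodes, and induct on its size. If it has more than one node, let $t' \ne t$ be a leaf and $I$ the seam joining $t'$ to its neighbor. Both ends of a maximal run of steps assigned to $t'$ belong to other pieces of the subtree, and hence to $I$. As $I$ is an interval of $P_{t'}$, the entire run lies in $I$ and can be reassigned to the neighbor. This eliminates $t'$ and proves the claim. All of (i) follows, as does the existence of a path from $x$ to $y$ whenever $x \le y$.

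(ii) The case $k = 0$ is covered by (i). For $k \ge 1$, deleting the link $t_0t_1$ splits its component of $\mathcal T$ in two. The unions of the pieces on the two sides meet in $I_1$, and each edge of the path lies in one of these unions. So the path visits $I_1$. Its initial part lies in $P_{t_0}$ by convexity, and induction applies to the remainder. Finally, every point of $[x,y]$ is on a path from $x$ to $y$, and $\pi_j$ lies in the interval $[\min I_j, \max I_{j+1}]$ of $P_{t_j}$, where $I_0 := \{x\}$ and $I_{k+1} := \{y\}$.

(iii) We show by induction on $k$ that two paths from $x$ to $y$ are related by cells. This is clear for $k = 0$. Otherwise, write the paths as $\pi_0\tau$ and $\pi_0'\tau'$, where $\pi_0$ and $\pi_0'$ lie in $P_{t_0}$ and end at $z, z' \in I_1$. The meet $w := z \wedge z'$ in $P_{t_0}$ belongs to $I_1$, and $x \le w$. Choose paths $\alpha$ from $x$ to $w$, $\beta$ from $w$ to $z$, and $\beta'$ from $w$ to $z'$. Cells of $P_{t_0}$ turn our two paths into $\alpha\beta\tau$ and $\alpha\beta'\tau'$. Since $w \in P_{t_1}$, the inductive hypothesis applies to $\beta\tau$ and $\beta'\tau'$.
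\end{proof}

The next notion plays the part that recursive presentations play in Higman's theorem.

\begin{definition}\label{def:atlas}
Let $P$ be a disjoint union of lattices. An \evid{atlas} of $P$ is a sequence $(\theta_i)_{i \in \NN}$ of order isomorphisms between intervals of $P$, called \evid{charts}, for which there are a finite set $E$ of edges and a finite set $C$ of cells such that
\begin{itemize}
\item every edge of $P$ is the image of an edge in $E$ under a chart;
\item $P$ is presented by the cells in $C$ together with their images under the charts (where defined).
\end{itemize}
The atlas is \evid{effective} if, for some surjection $\nu \colon \NN \to P$, the set of all triples $(i,k,\ell)$ such that $\theta_i(\nu(k))$ is defined and equal to $\nu(\ell)$ is c.e. A chart is \evid{finite} if its domain is.
\end{definition}

\begin{remark}\label{rem:atlas}
In practice we use the following criterion. Suppose that a disjoint union of lattices $P$ is coded by natural numbers, and that an algorithm lists its points, its edges, and a family of intervals of bounded size, each given as a finite poset. If $P$ is presented by the cells whose span is in the family, together with finitely many other cells, then $P$ has an effective atlas with finite charts.

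Indeed, the edges and the listed intervals have finitely many isomorphism types. Fix a representative of each type and, for each edge or listed interval, search for an isomorphism from a representative onto it. These isomorphisms are the charts. In the same way, the charts can be chosen to preserve a given computable function from $P$ to a finite set.
\end{remark}

\begin{proposition}\label{prop:action}
Let $P$ be a disjoint union of lattices with an effective atlas $(\theta_i)$. There is a finitely presented group $U$ acting on a poset $X$ in such a way that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is glued as in Lemma \ref{lem:glue} from copies $P_g = \{g\} \times P$ of $P$, indexed by $g \in U$, and each gluing map is a chart or the identity map of an edge of $P$;
\item the action is given by $h(g,p) = (hg,p)$;
\item the hypotheses of Proposition \ref{prop:monoid}(iii) are satisfied.
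\end{enumerate}
\end{proposition}

\begin{proof}
\textsc{Part 1:} \emph{The group}. Let $V_0$ be the free group on two letters $a, b$. The elements $s_i := b^iab^{-i}$ ($i \in \NN$) freely generate a subgroup $F$. For $f \in F$, let $\theta_f$ be the partial bijection of $P$ obtained by substituting $\theta_i$ for $s_i$ in the reduced word for $f$. Then $\theta_{ff'}$ extends $\theta_f \circ \theta_{f'}$, and $\theta_f$ takes edges contained in its domain to edges. Call two edges equivalent if some $\theta_f$ maps one to the other. There are finitely many classes, with representatives $e_1, \ldots, e_m$, say. Put
\[
K_j := \{f \in F \colon \theta_f \text{ fixes both points of } e_j\}.
\]
This is a subgroup of $F$, and it is c.e.\ because the atlas is effective.

Let $V_1, \ldots, V_m$ be copies of $V_0$, and form the group $\Gamma$ of Theorem \ref{thm:BS} by identifying $K_j \le V_0$ with its copy in $V_j$. It has $2m+2$ generators and a c.e.\ set of relations. By Theorem \ref{thm:Higman}, it is a subgroup of a finitely presented group $U$.

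\smallskip
\textsc{Part 2:} \emph{The poset}. Let $X$ be the quotient of $U \times P$ by the identifications
\begin{align}
(gs_i,p) &\sim (g,\theta_i(p)) && \text{for } p \text{ in the domain of } \theta_i, \label{eq:first}\\
(gv,p) &\sim (g,p) && \text{for } v \in V_j,\ p \in e_j,\ 1 \le j \le m. \label{eq:second}
\end{align}
These are compatible with left multiplication by $U$. By induction on the length of $f \in F$, the identifications \eqref{eq:first} imply that
\begin{equation}\label{eq:word}
(gf,p) \sim (g,\theta_f(p)) \quad \text{whenever } \theta_f(p) \text{ is defined}.
\end{equation}

We define a graph $\mathcal T$ on $U$. First, join $g$ to $gs_i$ for all $g$ and $i$; this makes each coset $gF$ into a tree. Next, for each $j \ge 1$ and each left coset $D$ of $V_j$, choose a set $R_D$ of representatives of the left cosets of $K_j$ in $D$, fix $r_D \in R_D$, and join $r_D$ to the other elements of $R_D$. Links of the first kind carry the identifications \eqref{eq:first}, and links of the second kind carry some of the identifications \eqref{eq:second}. The remaining ones follow from these, since \eqref{eq:word} gives $(gf,p) \sim (g,p)$ for $f \in K_j$ and $p \in e_j$.

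To prove (i) and (ii), it is now enough to check that $\mathcal T$ is a forest. Let $\mathcal B$ be the graph with nodes $U/F \sqcup \bigsqcup_{j \ge 1} U/V_j$ in which the link $gK_j$ joins $gF$ to $gV_j$. Sending $gF$ to $gV_0$ maps $\mathcal B$, injectively on links, to a disjoint union of copies of the tree in Theorem \ref{thm:BS}. Thus $\mathcal B$ is a forest. Contracting the trees $gF$ in $\mathcal T$ gives the same graph as contracting the links $r_DK_j$ in $\mathcal B$. Hence $\mathcal T$ is a forest too.

\smallskip
\textsc{Part 3:} \emph{The action}. By \eqref{eq:first} and Lemma \ref{lem:glue}(iii), $X$ is presented by the translates of the finitely many cells $\{1\} \times \sigma$ with $\sigma \in C$. By \eqref{eq:word}, every edge of $X$ is a translate of one of the edges $\bar e_j := \{1\} \times e_j$. We finish by showing that the stabilizer of $\bar e_j$ is the $2$-generated group $V_j$. It contains $V_j$ by \eqref{eq:second}.

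Given $g \in U$ and an edge $e$ of $P$, write $e = \theta_f(e_j)$ and put $\Phi(g,e) := (j, gfV_j)$. This is well defined, as $j$ is unique and $f$ is unique up to a right factor from $K_j \subseteq V_j$. The value of $\Phi$ does not change if one of \eqref{eq:first} and \eqref{eq:second} is applied to both points of an edge at once. Now suppose $g\bar e_j = \bar e_j$. Both points of $\bar e_j$ lie in $P_1 \cap P_g$, and hence in every seam on the geodesic from $1$ to $g$. So $(1,e_j)$ is carried to $(g,e_j)$ by a sequence of such applications. Therefore $\Phi(1,e_j) = \Phi(g,e_j)$, that is, $g \in V_j$.
\end{proof}

From now on, we identify $P$ with the piece $P_1$ of $X$. We can now prove our realization theorem.

\begin{theorem}\label{thm:main}
Let $P$ be a disjoint union of lattices with an effective atlas, and let $U$ and $X$ be as in Proposition \ref{prop:action}. Then $H(P) := \Upsilon(X) \rtimes U$ is a finitely presented atomic monoid that embeds in a group, and
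\[
\Div(\langle p,q\rangle) \cong [p,q] \quad\text{and}\quad \LL(\langle p,q\rangle) = \LL_P(p,q), \qquad \text{for all } p < q \text{ in } P,
\]
where the interval is taken in $P$. In addition:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If all intervals of $P$ are finite, then $H(P)$ is a BF-monoid.
\item If no interval of $P$ contains an infinite chain, then $H(P)$ satisfies the ACCP.
\item If all charts are finite, then $H(P)$ is acyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop:monoid} and \ref{prop:action}, since $P$ is convex in $X$. By Lemma \ref{lem:glue}(ii), the hypotheses of (i) and (ii) pass from $P$ to $X$. So (i) follows from Proposition \ref{prop:monoid}(ii), and (ii) from the same proposition, Theorem \ref{thm:Tr}, and the comment after it.

As for (iii), an equation $x = uxv$ with $u$ or $v$ a non-unit yields, on comparing components in $\Upsilon(X)$, an equation $m = a\,h(m)\,b$, where $h \in U$, $m, a, b \in \Upsilon(X)$, and $a \ne 1$ or $b \ne 1$. Assume $a \ne 1$; the other case is the same, with right divisors and descending chains. By iteration,
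\[
a_n := a\,h(a) \cdots h^{n-1}(a)
\]
is a left divisor of $m$ for every $n \ge 1$, and so has no more blocks than $m$. If $a$ has $k$ blocks, then $a_n$ has $n(k-1)+1$ or $nk$ blocks, according as $h(a)$ does or does not start at the point where $a$ ends. Hence $k = 1$ and $a = \langle p,hp\rangle$ for some $p \in X$.

Thus $a_n = \langle p,h^np\rangle$, and the chain $p < hp < h^2p < \cdots$ lies in the interval of the first block of $m$. By Lemma \ref{lem:glue}(ii), some piece $P_g$ contains infinitely many of its terms, and by convexity it contains all of them from some point on. Then $P_g \cap P_{hg}$ is infinite. But two pieces with different indices meet in a subset of a seam, and the seams are finite. So $h = 1$, which contradicts $p < hp$.
\end{proof}

For lattices of divisors, the hypothesis of Theorem \ref{thm:main} is also necessary.

\begin{theorem}\label{thm:iff}
The following are equivalent for a lattice $P$ with least element $\bot$ and greatest element $\top \ne \bot$:
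\begin{enumerate}[label=\textup{(\alph*)}]
\item $P \cong \Div(x)$ for an element $x$ of a finitely presented, cancellative, atomic monoid.
\item The same holds for a monoid that, in addition, embeds in a group.
\item $P$ has an effective atlas.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives (c) $\Rightarrow$ (b), and (b) $\Rightarrow$ (a) is trivial. For (a) $\Rightarrow$ (c), let $P = \Div(x)$ with $x \in H$, and present $H$ as in Lemma \ref{lem:adapted}. If $x \in drH$, then $cH \mapsto dcH$ is an isomorphism from $\Div(r)$ onto the interval $[dH,drH]$ of $P$, by cancellativity. In particular, this interval is an edge if and only if $r$ is an atom. A word representing $r$ therefore traces a path from $dH$ to $drH$: multiply $d$ by its successive prefixes and delete repetitions. Every path from $dH$ to $drH$ arises in this way.

Let $R$ be the finite set consisting of the generators that are atoms and the non-units represented by the sides of defining relations. Discard those $r \in R$ that do not divide $x$, and for each of the others fix $d_r$ with $x \in d_rrH$. For every $d$ with $x \in drH$, take as a chart the map
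\[
[d_rH,d_rrH] \to [dH,drH] \colon d_rcH \mapsto dcH.
\]
Let $E$ consist of the edges $[d_rH,d_rrH]$ with $r$ a generator. Let $C$ consist of the cells traced from $d_r$ by the two sides of a defining relation with value $r$.

Every atom is a generator multiplied on both sides by units, so every edge is the image of one in $E$. Two paths with the same endpoints are traced by words representing the same element. These words are connected by applications of defining relations, and each application either leaves the path unchanged or applies the image of a cell in $C$. Hence the charts form an atlas. Finally, number the points of $P$ by listing the words that represent left divisors of $x$, and the charts by listing the admissible pairs $(r,d)$. The atlas is then effective, because $y \in zH$ is a c.e.\ relation between words.
\end{proof}

\section{Applications}\label{sec:4}

We take up \ref{C1}, \ref{C2}, and \ref{C3} in turn. Sects.~\ref{sec:4.1} and \ref{sec:4.2} are based on a family of lattices built from trees, while Sect.~\ref{sec:4.3} uses weighted copies of $\ZZ^2$.

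\subsection{Sets of lengths}\label{sec:4.1}
Fix an integer $d \ge 1$. Let $S$ be a prefix-closed set of at least two binary words, viewed as a rooted tree, and write $s^-$ for the parent of a non-root node $s$. Let $h \colon S \to \NN$ satisfy $0 \le h(s) - h(s^-) \le d$ for all such $s$.

We form a new tree $T$ by replacing each link $s^-s$ with a string of $h(s)-h(s^-)$ links (contracting it if this number is zero) and attaching below the root a string of $h(\text{root})$ links. We order $T$ so that its new root $\bot$ is the least element. The node $t_s \in T$ corresponding to $s \in S$ is at distance $h(s)$ from $\bot$. For every $x \in T$, the set $S_x := \{s \in S \colon x \le t_s\}$ consists of one node and all its descendants, and so is non-empty and connected.

Let $Z(S,h)$ be the poset obtained from $T$ by adding points $u_s$ (for $s \in S$), $v_s$ (for non-root $s \in S$), and $\top$, with the new edges
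\[
t_s \lessdot u_s, \qquad u_s \lessdot v_s, \qquad u_{s^-} \lessdot v_s, \qquad v_s \lessdot \top.
\]
The purpose of the two middle layers is to let paths change their length by means of cells with small span.

\begin{lemma}\label{lem:Z}
The following hold for $Z := Z(S,h)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z$ is a lattice, and $\LL_Z(\bot,\top) = 3 + h(S)$.
\item $Z$ is presented by the cells whose span is one of the intervals $[t_{s^-},v_s]$ and $[u_s,\top]$. These intervals have at most $d+4$ points, and the two lengths in each such cell differ by at most $d$.
\item $Z$ contains an infinite chain if and only if $T$ has an infinite branch.
\end{enumerate}
\end{lemma}

\begin{proof}
Writing $\dn z$ for the set of points $\le z$, we have
\[
\dn u_s = \{u_s\} \cup \dn t_s \quad\text{and}\quad \dn v_s = \{v_s,u_s,u_{s^-}\} \cup \dn t_s.
\]
So the common lower bounds of two incomparable points form a non-empty finite chain in $T$, with one exception: for points $v_r$ and $v_{r'}$ coming from two links of $S$ with a common node $s$, they form the set $\dn u_s$. Thus any two points have a meet. As $Z$ has a greatest element and no infinite descending chain, it is a lattice. A path from $\bot$ to $\top$ passes through exactly one $u_s$ and then has length $h(s)+3$. This proves (i), and (iii) is clear.

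For (ii), note that $[t_{s^-},v_s]$ is the union of two paths, of lengths $2$ and $2+h(s)-h(s^-)$; let $\sigma_s$ be the cell they form. The interval $[u_s,\top]$ is the union of at most three paths of length $2$. Two distinct paths from $x$ to $y \ne \top$ exist only if $y = v_s$ and $x \le t_{s^-}$, and then they differ by $\sigma_s$. It remains to consider paths from $x \in T$ to $\top$. These correspond to the pairs formed by a node $s \in S_x$ and a link of $S$ at $s$. The cells spanning $[u_s,\top]$ change the link and keep the node. If both ends of a link $r^-r$ are in $S_x$, then $\sigma_r$ changes the node and keeps the link. Since $S_x$ is connected, we are done.
\end{proof}

By Remark \ref{rem:atlas}, a disjoint union of such lattices, for a fixed $d$ and a uniformly computable sequence of pairs $(S,h)$, has an effective atlas with finite charts.

Infinite branching is easily accommodated. Let $A$ be a sequence tree, and let $\lambda \colon A \to \NN$ increase by at least $1$ and at most $d$ from each node to each of its children. We put $Z[A,\lambda] := Z(S,h)$, where $S$ is the set of all words
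\[
0^{n_1}1 \cdots 0^{n_k}1\,0^j, \qquad \text{with } (n_1,\ldots,n_k) \in A \text{ and } j \in \NN,
\]
and $h$ takes the value $\lambda(n_1,\ldots,n_k)$ at the displayed word. The pair $(S,h)$ is computable, uniformly in $(A,\lambda)$.

\begin{theorem}\label{thm:lengths}
The following are equivalent for a family $\mathscr L$ of non-empty subsets of $\NN_{\ge 2}$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a finitely presented atomic monoid $H$ in which every member of $\mathscr L$ is a length set.
\item There is such an $H$ that is acyclic and embeds in a group.
\item Every member of $\mathscr L$ is c.e., the gaps of the members have a common bound, and only finitely many members contain $2$.
\end{enumerate}
If (c) holds and all members of $\mathscr L$ are finite, then the monoid in (b) can be taken to be a BF-monoid.
\end{theorem}

\begin{proof}
The implication (b) $\Rightarrow$ (a) is trivial.

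\smallskip
(a) $\Rightarrow$ (c): Use the presentation from Lemma \ref{lem:adapted}. The words representing a given element can be listed, so length sets are c.e. Any two of these words are connected by applications of defining relations, each of which changes $\|\cdot\|$ by a bounded amount. Hence the gaps are bounded (cf.~\cite{GS}).

Now let $2 \in \LL(x) \ne \{2\}$. Some application of a relation takes a word $\mathfrak w$ for $x$ with $\|\mathfrak w\| = 2$ to a word with a different value of $\|\cdot\|$. A relation with at most one atom on one side has equally many on the other side. So the subword being replaced contains both atoms of $\mathfrak w$. Thus $x$ is, up to units, the value of one of the finitely many relations, which leaves finitely many possibilities for $\LL(x)$.

\smallskip
(c) $\Rightarrow$ (b): Let $d \ge 1$ bound the gaps. For $m \ge 3$ and a primitive recursive function $f \colon \NN \to \NN$, let $A_{m,f}$ be the tree of all $(n_1,\ldots,n_k)$ such that the sequence $m, f(n_1), \ldots, f(n_k)$ is strictly increasing with steps at most $d$. Let $\lambda(n_1,\ldots,n_k)$ be the last term of this sequence minus $3$, and put $Z_{m,f} := Z[A_{m,f},\lambda]$.

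A non-empty c.e.\ set $L \subseteq \NN_{\ge 3}$ is the range of some primitive recursive $f$. If its gaps are at most $d$ and $m = \min L$, then $L$ is the set of lengths of paths from $\bot$ to $\top$ in $Z_{m,f}$, by Lemma \ref{lem:Z}(i). Primitive recursive functions can be listed effectively, so the disjoint union of all the lattices $Z_{m,f}$ satisfies the criterion of Remark \ref{rem:atlas}.

For each of the finitely many $L \in \mathscr L$ with $2 \in L \ne \{2\}$, take a further copy of a lattice $Z_{m,f}$ realizing $L \smallsetminus \{2\}$ and add a point $z$ with $\bot \lessdot z \lessdot \top$. The result is a lattice that realizes $L$, and one extra cell suffices to present it. Let $P$ be the disjoint union of all these lattices. By Remark \ref{rem:atlas} and Theorem \ref{thm:main}, the monoid $H(P)$ is as required; note that $\{2\}$ is the length set of the square of an edge.

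For the last statement, replace the lattices $Z_{m,f}$ with one finite lattice $Z(S,h)$ for each non-empty finite $L \subseteq \NN_{\ge 3}$ with gaps at most $d$. Here $S$ is a string of $|L|+1$ nodes, along which $3+h$ runs through $L$ in increasing order, with one repetition. Then apply Theorem \ref{thm:main}(i).
\end{proof}

\begin{corollary}\label{cor:universal}
For every $d \ge 1$, there is a finitely presented, acyclic, atomic submonoid of a group whose length sets contained in $\NN_{\ge 3}$ are exactly the non-empty c.e.\ subsets of $\NN_{\ge 3}$ with gaps at most $d$. There is another one for which they are exactly the finite sets of this kind.
\end{corollary}

\begin{proof}
Use the two constructions above, without the extra lattices. By Lemmas \ref{lem:Z}(ii) and \ref{lem:glue}(iii), $X$ is presented by cells whose two lengths differ by at most $d$. So the sets $\LL_X(x,y)$ and their sums have gaps at most $d$.
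\end{proof}

Taking $d = 2$, we see that length sets need not show any periodicity. Thus \ref{C1} fails even for finitely presented BF-monoids that embed in a group.

\subsection{Chain conditions}\label{sec:4.2}
For a sequence tree $A$, let $Z[A]$ be the lattice $Z[A,\lambda]$, where $\lambda$ assigns to each sequence its length. In this case, the tree $T$ can be identified with $A$.

\begin{theorem}\label{thm:heights}
The following hold:
\begin{enumerate}[label=\textup{(\roman*)}]
\item An ordinal is the height of an element in a finitely presented monoid with the ACCP if and only if it is computable. The monoid can be chosen to be an acyclic submonoid of a group.
\item There is a finitely presented acyclic submonoid of a group in which the set of words representing elements that satisfy the ACCP is $\Pi^1_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Proper divisibility in a finitely presented monoid is an arithmetical relation between words, so heights are computable by \ref{T2}. Conversely, let $\alpha$ be a computable ordinal, and choose $A$ as in \ref{T1}. By Lemma \ref{lem:Z} and Theorem \ref{thm:main}, $H(Z[A])$ is acyclic and satisfies the ACCP. If $t'$ is a child of $t \in A$, then $\langle t,\top\rangle = \langle t,t'\rangle\langle t',\top\rangle$, so $\langle t',\top\rangle$ properly divides $\langle t,\top\rangle$. By transfinite induction, $\hgt(\langle t,\top\rangle)$ is at least the rank of $t$. Hence some element has height $\ge \alpha$. As the heights of the elements form an initial segment of the ordinals, some element has height $\alpha$.

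\smallskip
(ii) Take $A_0, A_1, \ldots$ as in \ref{T3}, and let $P$ be the disjoint union of the lattices $Z[A_n]$. Then $H(P)$ is acyclic. Let $x_n := \langle \bot,\top\rangle$ be the element associated with $Z[A_n]$. It is a product of three edges. For each of them we can search for an expression $\theta_i(e)$ with $e \in E$, and in $H(P)$ this edge equals $s_ies_i^{-1}$. So a word for $x_n$ can be computed from $n$.

If $A_n$ has an infinite branch, then the argument in (i) shows that $x_n$ fails the ACCP. Conversely, the divisors of $\langle p,q\rangle$ are, up to units on both sides, the elements $\langle p',q'\rangle$ with $[p',q'] \subseteq [p,q]$. So an infinite sequence of proper divisors starting at $x_n$ gives a strictly decreasing sequence of intervals in $Z[A_n]$. Their lower or upper endpoints form an infinite chain, and $A_n$ has an infinite branch by Lemma \ref{lem:Z}(iii). This proves $\Pi^1_1$-hardness. The set in question is $\Pi^1_1$ by the definition of the ACCP.
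\end{proof}

\begin{corollary}\label{cor:Q}
Among the finitely presented, acyclic, atomic submonoids of groups, there is one that fails the ACCP, and there is one that satisfies the ACCP but is not a BF-monoid.
\end{corollary}

\begin{proof}
Consider $H(Z[A])$, where $A$ is an infinite string in the first case, and the tree of all strictly decreasing sequences in the second.
\end{proof}

This settles \ref{Q3} and \ref{Q4}. If cancellativity is not required, there is also a small example without non-trivial units. We give it next, together with examples for \ref{Q1} and \ref{Q2}.

\begin{example}\label{ex:reduced}
Let $H$ be the monoid with generators $p, q, b, l, r$ and relations
\[
rb = br, \qquad lb = bl, \qquad pl = pbr, \qquad rq = lqb.
\]
No relation has an empty side, so the identity is the only unit. The elements $x_n := pb^nrq$ satisfy
\[
x_n = pb^nlqb = plb^nqb = pb^{n+1}rqb = x_{n+1}b.
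\]
Hence the ACCP fails, once we know that $H$ is acyclic.

Suppose that the relations transform a word $\mathfrak w$ into $\mathfrak{uwv}$. They preserve the number of letters other than $b$, so $\mathfrak u$ and $\mathfrak v$ are powers of $b$. They also preserve the sequence of occurrences of $p$ and $q$, which cut a word into segments numbered $0, \ldots, k$. Let $\alpha_i$ and $\beta_i$ be the signed numbers of applications of $pl \to pbr$ and $rq \to lqb$, respectively, that involve a letter $l$ or $r$ in segment $i$. Then $\alpha_0 = \beta_k = 0$. Counting the letters $l$ in segment $i$ gives $\alpha_i = \beta_i$. For $0 < i < k$, counting the letters $b$ in segment $i$ gives $\alpha_i + \beta_{i-1} = 0$. So all $\alpha_i$ and $\beta_i$ vanish. The total number of letters $b$ is therefore unchanged, and $\mathfrak u$ and $\mathfrak v$ are empty.
\end{example}

\begin{example}
Adjoin an identity to the semigroup of all $(i,r,j) \in \NN^3$ with $r \le \min(i,j)$, multiplied by
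\[
(i,r,j)(k,s,\ell) := (i,\min(r,s),\ell).
\]
The principal right ideal generated by $(i,r,j)$ consists of the triples $(i,r',\ell)$ of the semigroup with $r' \le r$. Since $r \le i$, it is contained in only finitely many principal right ideals. So the ACCPR holds, and by symmetry so does the ACCPL. However, the two-sided ideal generated by $(n,n,n)$ consists of all triples with middle entry at most $n$, and these ideals increase strictly with $n$. This answers \ref{Q1}.
\end{example}

\begin{example}\label{ex:affine}
Let $H$ be the monoid, under composition, of all maps $t \mapsto 2^nt + c$ on the real line, where $n \in \ZZ$ and $c \ge 0$ is a dyadic rational. This variant of the classical $ax+b$ semigroup is cancellative, and its units are the maps with $c = 0$. Let $\delta(t) := 2t$ and $\tau_c(t) := t+c$. Every non-unit is some $\tau_c$ with $c > 0$ times a unit. Given $c, c' > 0$, the conjugate $\delta^{-k}\tau_c\delta^k = \tau_{c/2^k}$ divides $\tau_{c'}$ for large $k$. So all non-units divide each other, and the ACCP holds. But $\tau_1 = \delta^{-1}\tau_1(\tau_1\delta)$, so $H$ is not acyclic. This answers \ref{Q2}.
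\end{example}

\subsection{Elasticity}\label{sec:4.3}
So far it has mostly been enough to control selected elements of $H(P)$. To prescribe the elasticity, we must also bound the length sets of intervals of $X$ that run through many pieces. The idea is that two paths with the same endpoints are close to each other whenever one of them crosses a seam.

\begin{theorem}\label{thm:elasticity}
The following are equivalent for $\rho \in [1,\infty]$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho$ is the elasticity of a finitely presented atomic monoid.
\item $\rho$ is the elasticity of a finitely presented acyclic BF-monoid that embeds in a group.
\item $\rho$ is infinite or left-c.e.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (b) $\Rightarrow$ (a) is trivial. By Lemma \ref{lem:adapted}, the ratios whose supremum is the elasticity can be listed, which gives (a) $\Rightarrow$ (c). For (c) $\Rightarrow$ (b), a free monoid covers the case $\rho = 1$, and Corollary \ref{cor:universal} the case $\rho = \infty$. So let $1 < \rho < \infty$ be left-c.e. Choose a positive integer $a$ with $\gamma := a(\rho-1) \ge 5$, and a computable sequence of non-negative rationals $\gamma_0, \gamma_1, \ldots$ with supremum $\gamma$.

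\smallskip
\textsc{Part 1:} \emph{The construction}. Let $P$ be the disjoint union of copies $Q_0, Q_1, \ldots$ of the lattice $\ZZ^2$ with the product order. It is presented by its unit squares. Put $c_n(k) := \lfloor (k+1)\gamma_n \rfloor - \lfloor k\gamma_n \rfloor$ for $k \in \ZZ$, and define the \evid{charge} of a point $(i,j) \in Q_n$ by
\[
c(i,j) := \min\{\max\{i-j,0\},\, c_n(i+j)\}.
\]
As $c_n$ takes only the values $\lfloor \gamma_n \rfloor$ and $\lceil \gamma_n \rceil$, the charge is a bounded computable function $P \to \NN$ that changes by at most $1$ along an edge. Moreover, along a path in $Q_n$ the sum $i+j$ takes consecutive values. By telescoping, it follows that
\begin{equation}\label{eq:charge}
\text{the charges of } M \text{ consecutive points on a path in } P \text{ add up to at most } \gamma M + 1.
\end{equation}

By Remark \ref{rem:atlas}, $P$ has an effective atlas whose charts preserve the charge and have edges or unit squares as their domains. Let $U$ and $X$ be given by Proposition \ref{prop:action}. The charge extends to a $U$-invariant function on $X$. Since $X$ is presented by squares, paths with the same endpoints have the same length.

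Let $X'$ be obtained from $X$ by subdividing each edge $x \lessdot y$ into a path of length $a + c(x)$. Two distinct paths in $X'$ with the same endpoints consist of a common initial part, the subdivisions of two paths in $X$ with the same endpoints, and a common final part. So $X'$ is presented by the subdivided squares. The group $U$ acts on $X'$ with finitely many orbits of edges and with the same edge stabilizers as on $X$. By Proposition \ref{prop:monoid}, the monoid $H := \Upsilon(X') \rtimes U$ is finitely presented and atomic, and embeds in a group. A path $\pi = (x_0,\ldots,x_N)$ in $X$ becomes a path in $X'$ of length
\[
w(\pi) := aN + \sum_{k=0}^{N-1} c(x_k).
\]

\textsc{Part 2:} \emph{$\rho(H) \ge \rho$}. Consider two paths from $(0,0)$ to $(M,M)$ in $Q_n$. On the one through $(0,M)$, every charge is $0$. On the one through $(M,0)$, the $k$-th point has charge $c_n(k)$ for all but a bounded number of $k$. So the values of $w$ are $2Ma$ and $2M(a+\gamma_n) + O(1)$, respectively. Letting $M \to \infty$ and taking the supremum over $n$, we get $\rho(H) \ge 1 + \gamma/a = \rho$.

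\smallskip
\textsc{Part 3:} \emph{$\rho(H) \le \rho$}. Let $\pi = (x_0,\ldots,x_N)$ and $\pi' = (y_0,\ldots,y_N)$ be paths in $X$ with the same endpoints, and put $\delta_k := c(x_k) - c(y_k)$. Decompose both paths as in Lemma \ref{lem:glue}(ii), using the same geodesic.

Suppose that $x_k$ is a junction of the decomposition of $\pi$, lying in the seam $I$. Then $I$ also contains a point $y_{k'}$. As $I$ is an edge or a square, $|c(x_k) - c(y_{k'})| \le 2$. Both $x_k$ and $y_{k'}$ are joined to $\max I$ by paths of length at most $2$, and all paths from $x_0$ to $\max I$ have equal length. Hence $|k-k'| \le 2$, and so $|c(y_{k'}) - c(y_k)| \le 2$. It follows that $\delta_k \le 4$.

Now let $r, \ldots, s$ be a maximal run of indices with $\delta_k \ge 5$. Since $\delta_0 = \delta_N = 0$, we have $1 \le r \le s < N$. None of $x_r, \ldots, x_s$ is a junction, so these points lie on a path in a single piece. By \eqref{eq:charge} and the non-negativity of charges,
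\[
\delta_r + \cdots + \delta_s \le \gamma(s-r+1) + 1.
\]
Every index outside these runs has $\delta_k \le 4 \le \gamma - 1$. Grouping each run with the index that precedes it, we obtain $\delta_0 + \cdots + \delta_{N-1} \le \gamma N$. Therefore
\[
w(\pi) - w(\pi') \le \gamma N = (\rho-1)aN \le (\rho-1)\,w(\pi'),
\]
that is, $w(\pi) \le \rho\, w(\pi')$. Adding common initial and final parts preserves this inequality, and so does summing over blocks. Thus $\rho(H) \le \rho$, by Proposition \ref{prop:monoid}(ii).

\smallskip
Finally, $H$ is a BF-monoid because its elasticity is finite. It is acyclic because $x = uxv$ implies $x = u^nxv^n$ for all $n$, which would give factorizations of unbounded length if $u$ or $v$ were a non-unit.
\end{proof}

\section{Closing remarks and open questions}\label{sec:5}

Theorem \ref{thm:main} reduces the construction of a finitely presented monoid with given arithmetic to a combinatorial task: find lattices whose paths show the desired behavior, and present them by a list of small cells. The group of units then takes care of the list. The results of Sect.~\ref{sec:4} show that the necessary conditions on length sets, heights, and elasticities that can be read directly from a finite presentation are also sufficient, and that acyclicity and embeddability in a group add nothing to them.

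The method has limits. The monoids $H(P)$ have infinite groups of units. This cannot be avoided in Corollary \ref{cor:universal}, since a finitely generated atomic monoid with finitely many units has finitely many atoms, and hence only finitely many length sets containing $3$. We do not know whether Theorems \ref{thm:heights} and \ref{thm:elasticity} remain true for cancellative monoids with no non-trivial units; Example \ref{ex:reduced} shows that, at least without cancellativity, units are not needed for the ACCP to fail. Next, the lattice hypothesis in Theorem \ref{thm:iff} enters through Lemma \ref{lem:glue}(iii), and we have no characterization of arbitrary divisor posets. Lastly, Theorem \ref{thm:lengths} describes the families that are \emph{contained} in the system of length sets of a finitely presented atomic monoid. Which families are \emph{equal} to such a system?

\end{document}
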